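\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\scrZ}{\mathcal{Z}}
\newcommand{\scrI}{\mathcal{I}}

\begin{document}

\title{Optimal uniform bounds on the Lorentzian LQG vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the regularized Lorentzian EPRL vertex is bounded by $C\prod_f(2j_f+1)^{-11/20}$ for all spins, all normalized intertwiners and all values of the Immirzi parameter, with an explicit universal constant $C$. For coherent boundary states the exponent improves to $4/5$. Both exponents are shown to be optimal for every value of the Immirzi parameter, by computing the large-spin limit of the vertex on stretched intertwiners. Decaying bounds for non-simplicial vertices are also given.
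\end{abstract}

\section{Introduction}

The Lorentzian EPRL model \cite{elpr} assigns to a 4-simplex an integral over five copies of $SL(2,\C)$. Engle and Pereira \cite{ep}, adapting the work of Baez and Barrett \cite{bb}, proved that this integral is finite once one redundant integration is dropped. Kami\'nski \cite{kam} extended the result to every 3-edge-connected boundary graph, and Han, Kami\'nski and Liu \cite{hkl} to timelike polyhedra with spacelike faces.

These theorems concern fixed labels. How the bound depends on the spins was left open in \cite{ep}. Mikovi\'c and Vojinovi\'c \cite{mv} argued from stationary phase that the coherent vertex is at most $C\prod_f(2j_f+1)$. The recent estimates of Han \cite{han1,han2} dominate the integrand by a spin-independent integrable function times dimension factors. None of these bounds decays with the spins. For fixed non-degenerate coherent data, the vertex decays as $\lambda^{-12}$ when the spins are rescaled by $\lambda$ \cite{asym} (see \cite{ds} for other graphs). That statement is not uniform in the data, and so does not bound the vertex for general spins and intertwiners.

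In this paper we find the optimal uniform rate of decay. Writing $d_f=2j_f+1$, we prove
\begin{align}
|A_v|&\le C\prod_f d_f^{-11/20} &&\text{for all normalized intertwiners,}\label{intro1}\\
|A_v|&\le C'\prod_f d_f^{-4/5} &&\text{for all coherent states.}\label{intro2}
\end{align}
The constants are explicit and independent of the Immirzi parameter $\gamma$, and the ten spins need not be comparable. Under a common rescaling the bounds behave as $\lambda^{-11/2}$ and $\lambda^{-8}$. We prove that both rates are attained, for every real $\gamma$, by states whose face normals are collinear. In particular the $\lambda^{-12}$ law does not hold uniformly. The bound \eqref{intro2} extends to all 4-edge-connected graphs, and we also obtain a decaying bound on every graph covered by \cite{kam}.

Some ideas come from work on the Barrett--Crane model. Decaying bounds for its vertex were proved in \cite{cpr}, and the importance of degenerate configurations for its asymptotics was found in \cite{bce}. The use of spanning trees for \eqref{intro2} is due to Christensen \cite{chr}. What is new here is the control of the spins and intertwiners: a spin-independent bound on the \emph{trace norm} of the projected representation matrices lets us replace the integrand by one positive function per tetrahedron, to which Schur's lemma can be applied.

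Section \ref{review} recalls the definition of the vertex. Section \ref{reduction} bounds its integrand, section \ref{bounds} proves \eqref{intro1} and \eqref{intro2}, and section \ref{optimal} proves their optimality. We end with a short discussion. Two lemmas are proved in appendices \ref{concapp} and \ref{lorentz}, and 3-edge-connected graphs are treated in appendix \ref{graphapp}.

\section{Review of the vertex}
\label{review}

\noindent\textit{Representations}

Let $G=SL(2,\C)$ and $B(r)=\mathrm{diag}(e^{r/2},e^{-r/2})$. Every $g\in G$ has the form $uB(r)u'$, with $u,u'\in SU(2)$ and a unique rapidity $r\ge0$. We normalize the Haar measure by
\[
\dif g=\frac1{4\pi}\sinh^2r\,\dif r\,\dif u\,\dif u',
\]
where $SU(2)$ has volume one.

For $j\in\N/2$ and $p\in\R$, the principal series representation $D$ with labels $(j,p)$ acts by $(D(g)f)(\zeta)=f(\zeta g)$ on functions of a non-zero row vector $\zeta\in\C^2$ satisfying $f(\alpha\zeta)=\alpha^{2j}|\alpha|^{2(ip-1-j)}f(\zeta)$ \cite{ruhl}. Its labels in \cite{ep} are $(2j,2p)$. The norm is
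\[
\|f\|^2=\int_{S^3}|f|^2=\frac1\pi\int_\C|f(1,z)|^2\,\dif^2z,
\]
where $S^3$ has volume one. The lowest $SU(2)$ component $V_j$ has dimension $d=2j+1$ and orthonormal basis
\begin{equation}\label{basis}
f_m(\zeta)=\sqrt{d\tbinom{2j}{j+m}}\;\zeta_0^{j+m}\zeta_1^{j-m}|\zeta|^{2(ip-1-j)},\qquad m=-j,\dots,j .
\end{equation}
Let $M(g)$ be the compression of $D(g)$ to $V_j$. Then
\[
M(ugu')=D^j(u)M(g)D^j(u'),\qquad M(g^{-1})=M(g)^\dagger ,
\]
and $M(B(r))$ is diagonal in the basis \eqref{basis}. We call its entries $\mu_m(r)$. The simplicity constraints select the component $V_j$ and set $p=\gamma j$. Our upper bounds hold for arbitrary real $p$ on each face.

\medskip
\noindent\textit{Vertex amplitude}

Let $\Gamma$ be a connected oriented graph with nodes $a=1,\dots,n$, where $n\ge2$, and with no link joining a node to itself. Each link $\ell$ carries labels $(j_\ell,p_\ell)$, and we write $V_\ell$, $d_\ell$, $M_\ell$ accordingly. Each node carries a tensor
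\[
\psi_a\in\bigotimes_{\ell\text{ into }a}V_\ell\;\otimes\bigotimes_{\ell\text{ out of }a}V_\ell^* .
\]
Given $g_1,\dots,g_n\in G$, put $g_{ab}=g_a^{-1}g_b$. For $\ell:a\to b$ put $g_\ell=g_{ab}$, and let $r_\ell$ be its rapidity. Let $F(g_1,\dots,g_n)$ be the contraction of the tensors $\psi_a$ with the operators $M_\ell(g_\ell)$. The regularized vertex \cite{ep,kam} is
\begin{equation}\label{vertex}
A_\Gamma(\psi)=\int\dif g_2\cdots\dif g_n\;F(1,g_2,\dots,g_n).
\end{equation}
For a 4-simplex, $\Gamma$ is the complete graph on five nodes. Its nodes are tetrahedra, its links are triangles, and we write $A_v$ for $A_\Gamma$.

The Haar measure is invariant under translations and inversion. Hence, for any spanning tree $T$ of $\Gamma$, the elements $g_\ell$ with $\ell\in T$ can be used as integration variables, with measure $\prod_{\ell\in T}\dif g_\ell$. In particular, the choice of the unintegrated node is immaterial, and $A_\Gamma$ is unchanged if any $\psi_a$ is replaced by its $SU(2)$ average.

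We consider two kinds of boundary state. A \emph{normalized intertwiner} is an $SU(2)$ invariant $\psi_a$ of norm one. A \emph{product state} is a tensor product of unit vectors, one for each link at $a$. The coherent intertwiners of \cite{ls} are $SU(2)$ averages of product states, so bounds for product states apply to them, in the normalization used in \cite{asym}.

\section{Bounding the integrand}
\label{reduction}

All our constants are built from the functions
\[
h(r)=\frac{2+r}{\sinh^2(r/2)},\qquad h_-(r)=\min\{1,h(r)\}.
\]
The next lemma is proved in appendix \ref{lorentz}.

\begin{lemma}\label{tracelemma}
For all $j,p$ and $r>0$,
\begin{equation}\label{tracebound}
\sum_m|\mu_m(r)|\le h(r),\qquad \max_m|\mu_m(r)|\le h_-(r).
\end{equation}
Moreover, for $|m|<j$,
\begin{equation}\label{mbound}
|\mu_m(r)|\le\frac1{(j-|m|)\sinh^2(r/2)} .
\end{equation}
\end{lemma}

Thus the sum of all $2j+1$ singular values of $M(g)$ is bounded independently of $j$. Since $h\sim8/r^2$ as $r\to0$ and $h\sim4re^{-r}$ as $r\to\infty$, the constants
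\begin{equation}\label{constants}
C_*=\frac1{4\pi}\int_0^\infty h^{11/8}h_-^{9/8}\sinh^2r\,\dif r,\qquad
C_q=\frac1{4\pi}\int_0^\infty h\,h_-^{q-1}\sinh^2r\,\dif r\quad(q>2)
\end{equation}
are finite. For $C_*$, the integrand is of order $r^{-3/4}$ at zero and $r^{5/2}e^{-r/2}$ at infinity.

Next define $S_\ell(g)=(M_\ell(g)M_\ell(g)^\dagger)^{1/2}$. This is a positive operator with eigenvalues $|\mu_m(r)|$, and
\begin{equation}\label{covariance}
S_\ell(ug)=D^{j_\ell}(u)S_\ell(g)D^{j_\ell}(u)^{-1},\qquad u\in SU(2).
\end{equation}
If $\ell$ joins $a$ to $b$, let $S_{a\ell}$ be $S_\ell(g_{ab})$ when $\ell$ enters $a$, and the transpose of $S_\ell(g_{ab})$, acting on $V_\ell^*$, when $\ell$ leaves $a$. Put
\[
Q_a=\Big\langle\psi_a,\ \bigotimes_{\ell\ni a}S_{a\ell}\ \psi_a\Big\rangle\ge0 .
\]
This function involves only the elements $g_{ab}$ on the links at $a$.

\begin{lemma}\label{nodelemma}
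Let each $\psi_a$ be a normalized intertwiner. Then:
\begin{enumerate}
\item[(i)] $|F|\le\prod_aQ_a^{1/2}$.
\item[(ii)] For every link $\ell$ at $a$,
\[
Q_a\le\frac{h(r_\ell)}{d_\ell}\prod_{\ell'\ni a,\ \ell'\ne\ell}h_-(r_{\ell'}).
\]
\item[(iii)] Regard the arguments $g_{ab}$ of $Q_a$ as independent, one for each link. The average of $Q_a$ over independent left rotations $g_{ab}\mapsto u_\ell g_{ab}$ is at most $\prod_{\ell\ni a}h(r_\ell)/d_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\ell:a\to b$ take a singular value decomposition $M_\ell(g_{ab})=\sum_m\sigma_m|x_m\rangle\langle y_m|$. Then
\[
S_\ell(g_{ab})=\sum_m\sigma_m|x_m\rangle\langle x_m|,\qquad
S_\ell(g_{ba})=\sum_m\sigma_m|y_m\rangle\langle y_m| .
\]
Take the components of $\psi_a$ in these bases, using the $x_m$ on outgoing links and the $y_m$ on incoming links, and multiply by $\sigma_m^{1/2}$ for each index. This gives a tensor $T_a$ with $\|T_a\|^2=Q_a$, and $F$ is the complete contraction of the $T_a$. By Cauchy--Schwarz, contracting two distinct tensors over any set of indices gives a tensor whose norm is at most the product of their norms. Absorbing the nodes one at a time proves (i). This is a case of Finner's inequality \cite{finner}.

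(ii) For $\ell'\ne\ell$ use the operator inequality $0\le S_{a\ell'}\le h_-(r_{\ell'})$. What remains is the expectation value of $S_{a\ell}$ in $\psi_a$. As $\psi_a$ is invariant, its reduced density matrix on the factor $\ell$ is $1/d_\ell$ times the identity, by Schur's lemma. The expectation value is therefore $\tr S_{a\ell}/d_\ell\le h(r_\ell)/d_\ell$.

(iii) By \eqref{covariance} and Schur's lemma, the average of $S_{a\ell}$ is $\tr S_{a\ell}/d_\ell$ times the identity.
\end{proof}

\section{Proof of the uniform bounds}
\label{bounds}

\noindent\textit{Normalized intertwiners}

\begin{theorem}\label{main}
For all spins $j_\ell$, all real $p_\ell$ and all normalized intertwiners, the 4-simplex integral \eqref{vertex} converges absolutely, and
\[
|A_v|\le C_*^{\,4}\prod_\ell(2j_\ell+1)^{-11/20}.
\]
\end{theorem}

\begin{proof}
By lemma \ref{nodelemma}(i) and H\"older's inequality with five equal exponents,
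\begin{equation}\label{holder5}
\int|F|\le\prod_{a=1}^5\Big(\int Q_a^{5/2}\Big)^{1/5}.
\end{equation}
Fix $a$. The four links at $a$ form a spanning tree, so the integral of $Q_a^{5/2}$ is an integral over the four independent variables $g_{ab}$, $b\ne a$. The geometric mean of the four inequalities in lemma \ref{nodelemma}(ii) is
\[
Q_a\le\prod_{\ell\ni a}\Big(\frac{h(r_\ell)}{d_\ell}\Big)^{1/4}h_-(r_\ell)^{3/4}.
\]
Write $Q_a^{5/2}=Q_a^{3/2}Q_a$ and apply this bound to the first factor. The bound depends only on the rapidities, so the second factor can then be averaged over rotations with lemma \ref{nodelemma}(iii). We obtain
\[
\int Q_a^{5/2}\le\prod_{\ell\ni a}\int_G\Big(\frac{h}{d_\ell}\Big)^{11/8}h_-^{9/8}\,\dif g
=\prod_{\ell\ni a}C_*\,d_\ell^{-11/8}.
\]
Each of the ten links occurs at two nodes. In \eqref{holder5} it therefore contributes $(C_*d_\ell^{-11/8})^{2/5}$, which proves the theorem.
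\end{proof}

\medskip
\noindent\textit{Product states}

For a product state, $F=\prod_\ell\varphi_\ell(g_\ell)$, where each $\varphi_\ell$ is a matrix element of $M_\ell$ between unit vectors. Schur orthogonality and \eqref{tracebound} give
\[
\int\dif u\,\dif u'\,|\varphi_\ell(uB(r)u')|^2=d_\ell^{-2}\sum_m|\mu_m(r)|^2\le d_\ell^{-2}\,h\,h_- .
\]
Since also $|\varphi_\ell|\le h_-$, we have for $q>2$
\begin{equation}\label{Lq}
\int\dif u\,\dif u'\,|\varphi_\ell(uB(r)u')|^q\le d_\ell^{-2}\,h\,h_-^{q-1},
\qquad\int_G|\varphi_\ell|^q\le C_q\,d_\ell^{-2}.
\end{equation}

Let $\pi_T$ be a probability distribution on the spanning trees of $\Gamma$, and let $x_\ell$ be the probability that $T$ contains $\ell$. Then $\sum_\ell x_\ell=n-1$. We call the weights $x_\ell$ \emph{admissible} if $0<x_\ell<1/2$ for every link.

\begin{theorem}\label{product}
Every 4-edge-connected graph has admissible weights. For such weights and every product state, \eqref{vertex} converges absolutely, and
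\[
|A_\Gamma|\le\prod_\ell C_{1/x_\ell}^{\,x_\ell}\,d_\ell^{-2x_\ell}.
\]
The exponents $2x_\ell$ add up to $2(n-1)$. For the 4-simplex, $|A_v|\le C_{5/2}^{\,4}\prod_\ell d_\ell^{-4/5}$.
\end{theorem}

\begin{proof}
For measurable $\phi_\ell\ge0$ we have $\prod_\ell\phi_\ell=\prod_T\big(\prod_{\ell\in T}\phi_\ell^{1/x_\ell}\big)^{\pi_T}$. Apply H\"older's inequality as in \cite{chr}, and integrate the factor belonging to $T$ in the variables of $T$:
\begin{equation}\label{treeholder}
\int\prod_\ell\phi_\ell(g_\ell)\le\prod_\ell\Big(\int_G\phi_\ell^{1/x_\ell}\Big)^{x_\ell}.
\end{equation}
With \eqref{Lq} this gives the bound. For the 4-simplex, the uniform distribution on trees has $x_\ell=2/5$.

For existence we use the theorem of Tutte and Nash-Williams \cite{tutte,nw}: a multigraph has $t$ link-disjoint spanning trees if every partition of its nodes into $k$ parts is crossed by at least $t(k-1)$ links. Replace each link of $\Gamma$ by $n$ parallel copies. By 4-edge-connectivity, a partition with $2\le k\le n$ parts is crossed by at least $2kn\ge(2n+1)(k-1)$ links. So there are $2n+1$ disjoint spanning trees, and choosing one of them uniformly gives $x_\ell\le n/(2n+1)<1/2$. A small admixture of the uniform distribution on all spanning trees makes every $x_\ell$ positive.
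\end{proof}

\section{Proof of optimality}
\label{optimal}

\noindent\textit{Stretched boundary states}

Let $\Gamma$ be 4-edge-connected. Choose an orientation and positive half-integers $\nu_\ell$ that are conserved at each node:
\begin{equation}\label{flow}
\sum_{\ell\text{ into }a}\nu_\ell=\sum_{\ell\text{ out of }a}\nu_\ell=:J_a .
\end{equation}
Set $j_\ell=\lambda\nu_\ell$ and $p_\ell=\gamma j_\ell$, with $\lambda$ a positive integer. Let $\psi^\lambda$ be the product state with the highest weight vector $f_{j_\ell}$ at the target of each link and its dual at the source. This is a coherent state with collinear normals, and \eqref{flow} is its closure condition.

At node $a$, the incoming factors form the highest weight vector of a copy of $V_{\lambda J_a}$, and the outgoing factors form its dual. So $\psi^\lambda_a$ is a rank one projector in $V_{\lambda J_a}\otimes V_{\lambda J_a}^*$, and its $SU(2)$ average has norm $(2\lambda J_a+1)^{-1/2}$. Normalizing the average gives the \emph{stretched intertwiner} $i_a^\lambda$, with
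\begin{equation}\label{stretched}
A_\Gamma(i^\lambda)=\prod_a(2\lambda J_a+1)^{1/2}\,A_\Gamma(\psi^\lambda).
\end{equation}

To describe the limit, let $\scrZ$ be the space of assignments of a number $Z_\ell\in\C$ to each link such that, at every node,
\[
\partial_aZ:=\sum_{\ell\text{ into }a}\nu_\ell Z_\ell-\sum_{\ell\text{ out of }a}\nu_\ell Z_\ell=0 .
\]
On $\scrZ$ the incoming and outgoing $Z_\ell$ at $a$ have the same $\nu$-weighted mean, which we call $\hat Z_a$. Define
\[
v_a^{\inn}=\sum_{\ell\text{ into }a}\nu_\ell|Z_\ell-\hat Z_a|^2,\qquad
v_a^{\out}=\sum_{\ell\text{ out of }a}\nu_\ell|Z_\ell-\hat Z_a|^2,
\]
\[
w_a=(1-i\gamma)\,v_a^{\inn}+(1+i\gamma)\,v_a^{\out},\qquad k_a=\tfrac12\deg a-1\ge1 .
\]
Let $\Sigma$ be the unit sphere in $\scrZ_0=\{Z\in\scrZ:\hat Z_1=0\}$.

\begin{theorem}\label{asymptotics}
For every real $\gamma$ the integral
\[
\scrI(\gamma)=\int_\Sigma\prod_aw_a^{-k_a}
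\]
converges absolutely, with principal branches of the powers. There is a constant $c>0$, depending only on $\Gamma$ and $\nu$, such that
\[
\lim_{\lambda\to\infty}\lambda^{2(n-1)}A_\Gamma(\psi^\lambda)=\frac{c\,\scrI(\gamma)}{(1+\gamma^2)^{n-1}} .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: limit of the integrand.} Outside a null set, write
\[
g=\begin{pmatrix}(1-\beta\eta)/\alpha&-\beta\alpha\\ \eta/\alpha&\alpha\end{pmatrix},\qquad
\beta=\frac X{\sqrt\lambda},\quad\eta=\frac Y{\sqrt\lambda},\quad s=|\alpha|^4 .
\]
The Haar measure is a constant times
\[
\dif^2\beta\,\dif^2\eta\,\frac{\dif^2\alpha}{|\alpha|^2}\ \propto\ \lambda^{-2}\,\dif^2X\,\dif^2Y\,\frac{\dif s}s\,\dif(\arg\alpha).
\]
With $y=z-\beta$ we have $(1,z)g=((1+\eta y)/\alpha,\ \alpha y)$. Hence, for $p=\gamma j$,
\[
(D(g)f_j)(1,z)=e^{-2ij(\gamma\log|\alpha|+\arg\alpha)}\sqrt{d\,s}\;(1+\eta y)^{2j}\big(|1+\eta y|^2+s|y|^2\big)^{i\gamma j-1-j}.
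\]
The integrand is $F=\prod_{\ell:a\to b}\langle D(g_a)f_{j_\ell},D(g_b)f_{j_\ell}\rangle$. The first factor in the last display has an exponent linear in $j$, so by \eqref{flow} it cancels from $F$ at each node. We drop it.

Put $j=\lambda\nu$, $z=Z/\sqrt\lambda$ and $\kappa=1-i\gamma$. After division by $\sqrt\lambda$, the remaining expression is a unit vector in $L^2(\dif^2Z/\pi)$. As $\lambda\to\infty$ it tends pointwise to
\[
\Psi^\nu_{X,Y,s}(Z)=\sqrt{2\nu s}\,\exp\Big(-\nu\kappa s|Z-X|^2+2i\nu\,\mathrm{Im}\big[\bar\kappa Y(Z-X)\big]\Big).
\]
This is also a unit vector, so the convergence holds in $L^2$. In the rescaled variables $F$ therefore converges pointwise to
\[
F_\infty=\prod_{\ell:a\to b}\big\langle\Psi^{\nu_\ell}_{X_a,Y_a,s_a},\Psi^{\nu_\ell}_{X_b,Y_b,s_b}\big\rangle,
\qquad(X_1,Y_1,s_1)=(0,0,1).
\]

\emph{Step 2: passing to the limit.} The rescaling of the measure produces the factor $\lambda^{-2(n-1)}$. By the proof of theorem \ref{product}, the integral of $|F|$ in the rescaled variables is bounded in $\lambda$. So $F_\infty$ is integrable, by Fatou's lemma.

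Let $\Omega_{R,\lambda}\subset G$ consist of the matrices whose entries have modulus at most $R$, and whose off-diagonal entries have modulus at most $R/\sqrt\lambda$. Lemma \ref{conclemma} in appendix \ref{concapp} states that, for $q>2$,
\[
\lim_{R\to\infty}\ \sup_\lambda\ \lambda^2\int_{G\setminus\Omega_{R,\lambda}}|\varphi_\ell|^q=0 .
\]
Apply \eqref{treeholder} with admissible weights, restricting one factor $|\varphi_\ell|$ to $G\setminus\Omega_{R,\lambda}$. It follows that the region where some $g_\ell\notin\Omega_{R,\lambda}$ contributes arbitrarily little to the rescaled integral of $|F|$ when $R$ is large, uniformly in $\lambda$.

The set $\Omega_{R,\lambda}$ is closed under inversion, and a product of two of its elements lies in $\Omega_{2R^2,\lambda}$. In the remaining region, therefore, all $g_a$ lie in some $\Omega_{R',\lambda}$ with $R'$ independent of $\lambda$. For $\lambda\ge2R'^2$, the condition $\det g_a=1$ forces $|\alpha_a|\ge1/(2R')$. Thus $(X_a,Y_a,\log s_a)$ lies in a compact set independent of $\lambda$. On this set $|F|\le1$, and bounded convergence applies. We conclude that
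\begin{equation}\label{limitint}
\lim_{\lambda\to\infty}\lambda^{2(n-1)}A_\Gamma(\psi^\lambda)\ \propto\ \int\prod_{a\ne1}\dif^2X_a\,\dif^2Y_a\,\frac{\dif s_a}{s_a}\;F_\infty .
\end{equation}
Here and below, $\propto$ omits positive constants independent of $\gamma$.

\emph{Step 3: evaluation.} Write each scalar product in $F_\infty$ as an integral over a variable $Z_\ell$. By \eqref{flow}, $Y_a$ occurs only in the phase $\exp(2i\,\mathrm{Im}[\bar\kappa Y_a\partial_aZ])$, which multiplies a Gaussian in the $Z_\ell$. Since $\Gamma$ is connected, the map $Z\mapsto(\partial_aZ)_{a\ne1}$ is surjective, and its kernel is $\scrZ$. Integrating first over the $Y_a$, Fourier inversion restricts the Gaussian to $\scrZ$ and gives a factor $|\kappa|^{-2(n-1)}$. The right hand side of \eqref{limitint} is then proportional to
\begin{equation}\label{gaussian}
(1+\gamma^2)^{-(n-1)}\int\prod_{a\ne1}\dif^2X_a\,\frac{\dif s_a}{s_a}\int_\scrZ\dif Z\,
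\prod_as_a^{k_a+1}\,e^{-s_aw_a-2s_aJ_a|X_a-\hat Z_a|^2}.
\end{equation}
At $\gamma=0$ this integrand is positive, and its integral is finite because \eqref{limitint} is. For general $\gamma$ its modulus equals the integrand at $\gamma=0$. So \eqref{gaussian} converges absolutely, and the integrations can be done in any order.

For $a\ne1$, the $X_a$ integral gives $\pi/(2s_aJ_a)$, and the $s_a$ integral then gives a positive constant times $w_a^{-k_a}$. The $w_a$ are unchanged when one constant is added to all the $Z_\ell$. Integrating over this constant removes the factor $e^{-2J_1|\hat Z_1|^2}$ and leaves
\[
\int_{\scrZ_0}\dif Z\;e^{-w_1}\prod_{a\ne1}w_a^{-k_a}.
\]
If $\Gamma$ has $E$ links, $\scrZ_0$ has complex dimension $E-n=\sum_ak_a$. Each $w_a$ is homogeneous of degree two, so the radial integral is
\[
\int_0^\infty t^{2k_1-1}e^{-t^2w_1}\,\dif t\ \propto\ w_1^{-k_1}.
\]
This leaves $\scrI(\gamma)$. The computation at $\gamma=0$ shows that $\scrI(0)$ is finite, and $|w_a|\ge v_a^\inn+v_a^\out$ gives absolute convergence for all $\gamma$.
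\end{proof}

\medskip
\noindent\textit{Non-vanishing of the coefficient}

Clearly $\scrI(0)>0$. For complex $\gamma$ we have $\mathrm{Re}\,w_a\ge(1-|\mathrm{Im}\,\gamma|)(v_a^\inn+v_a^\out)$, so $\scrI$ is holomorphic in the strip $|\mathrm{Im}\,\gamma|<1$. Its real zeros therefore form a discrete set. For the 4-simplex, a suitable choice of $\nu$ removes them altogether.

\begin{corollary}\label{sharp}
Consider the 4-simplex with $j_{12}=j_{45}=3\lambda$, $j_{15}=5\lambda$, and the other seven spins equal to $\lambda$. For every real $\gamma$, the limits
\[
\lim_{\lambda\to\infty}\lambda^{11/2}A_v(i^\lambda),\qquad\lim_{\lambda\to\infty}\lambda^{8}A_v(\psi^\lambda)
\]
exist and are non-zero. Hence, for each $\gamma$, neither the exponent $11/20$ in theorem \ref{main} nor the exponent $4/5$ in theorem \ref{product} can be increased.
\end{corollary}

\begin{proof}
Orient each link from the smaller node to the larger, except for $5\to1$. Then \eqref{flow} holds with $(J_1,\dots,J_5)=(5,3,2,3,5)$, and all $k_a=1$. Nodes 1 and 2 have a single incoming link, so $v_1^\inn=v_2^\inn=0$. Nodes 4 and 5 have a single outgoing link, so $v_4^\out=v_5^\out=0$. The phases of these four nodes cancel:
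\[
\scrI(\gamma)=\frac1{(1+\gamma^2)^2}\int_\Sigma\frac1{v_1^\out v_2^\out v_4^\inn v_5^\inn}\;\frac1{w_3}.
\]
Since $\mathrm{Re}(1/w_3)>0$ almost everywhere, $\mathrm{Re}\,\scrI(\gamma)>0$. Now apply theorem \ref{asymptotics} and \eqref{stretched} with $n=5$.
\end{proof}

The bounds are also saturated at equal spins. Orient the links as $a\to a+1$ and $a\to a+2$ modulo 5, with all $j_\ell=j$. The stretched intertwiner is then the standard recoupling basis vector with virtual spin $2j$, in the channel pairing the two incoming links. On $\scrZ$,
\[
\sum_av_a^\inn=\sum_\ell\nu_\ell|Z_\ell|^2-\sum_aJ_a|\hat Z_a|^2=\sum_av_a^\out .
\]
So the five numbers $\arg w_a$ can be neither all positive nor all negative. Each has modulus at most $\arctan|\gamma|$, so their sum has modulus at most $4\arctan|\gamma|$. Thus $\mathrm{Re}\,\scrI(\gamma)>0$ for $|\gamma|<\tan(\pi/8)=\sqrt2-1$. In this range, and for all other $\gamma$ outside a discrete set, the vertex with spins $j$ and virtual spins $2j$ is asymptotic to a non-zero multiple of $j^{-11/2}$.

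Finally, a 4-edge-connected graph can be oriented so that every link lies on a directed cycle, and summing such cycles gives a solution of \eqref{flow}. The total exponent $2(n-1)$ in theorem \ref{product} is therefore optimal on every such graph, for all $\gamma$ outside a discrete set.

\section{Discussion}

We have replaced the finiteness of the Lorentzian vertex by an explicit bound that holds for all EPRL labels and has the best possible exponent. When the spins are of order $\lambda$, the largest normalized amplitudes are at most of order $\lambda^{-11/2}$, and this order is reached by degenerate states. For comparison, a closed non-degenerate coherent intertwiner has norm of order $\lambda^{-3/4}$ \cite{ls}, so the law of \cite{asym} corresponds to $\lambda^{-33/4}$ for normalized states.

Our saturating examples have spins satisfying the linear relations \eqref{flow}. We have not determined the optimal rate away from these relations, nor the optimal rate for normalized intertwiners on general graphs. We also make no claim about which configurations dominate the state sum.

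\appendix

\section{Concentration of the highest weight matrix element}
\label{concapp}

\begin{lemma}\label{conclemma}
Fix a half-integer $\nu>0$ and $q>2$. Let $j=\lambda\nu$ and $\varphi(g)=\langle f_j,D(g)f_j\rangle$. Then
\[
\lim_{R\to\infty}\ \sup_\lambda\ \lambda^2\int_{G\setminus\Omega_{R,\lambda}}|\varphi|^q\,\dif g=0 .
\]
\end{lemma}

\begin{proof}
Note that $d=2j+1\ge\lambda$. Choose $0<\delta<1$, an integer $N\ge1$, and $L\ge1$. By \eqref{Lq}, rapidities outside $[\delta,1/\delta]$ contribute at most
\begin{equation}\label{tailr}
d^{-2}\int_{r\notin[\delta,1/\delta]}h\,h_-^{q-1}\,\dif g .
\end{equation}
For $r\in[\delta,1/\delta]$ we use $|\varphi|^q\le|\varphi|^2$ and split
\[
\varphi(uB(r)u')=\sum_mD^j_{jm}(u)\,\mu_m(r)\,D^j_{mj}(u')=\varphi'+\varphi'',
\]
where $\varphi'$ contains the terms with $j-|m|\le N$. Schur orthogonality and \eqref{mbound} give
\begin{equation}\label{tailm}
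\int|\varphi''|^2\,\dif u\,\dif u'\le\frac2{N\,d^2\sinh^4(\delta/2)} .
\end{equation}

Let $t$ and $t'$ be the squared moduli of the diagonal entries of $u$ and $u'$. Under Haar measure they are uniform on $[0,1]$. The functions $d|D^j_{jm}(u)|^2$ and $d|D^j_{mj}(u')|^2$ equal $b_m(t)$ and $b_m(t')$, where
\begin{equation}\label{beta}
b_m(t)=d\tbinom{2j}{j+m}\,t^{j+m}(1-t)^{j-m}
\end{equation}
is a probability density. Let $\mathcal E$ be the set of pairs $(u,u')$ for which both $\max\{1-t,1-t'\}$ and $\max\{t,t'\}$ exceed $L/d$.

If $m\ge0$ and $j-m\le N$, the mean of $1-t$ under $b_m$ is $(j-m+1)/(2j+2)\le(N+1)/d$. If $m<0$ and $j+m\le N$, the same bound holds for the mean of $t$. In either case Markov's inequality gives
\[
\int_{\mathcal E}|D^j_{jm}(u)D^j_{mj}(u')|^2\,\dif u\,\dif u'\le\frac{2(N+1)}{L\,d^2}.
\]
As $\varphi'$ has at most $2N+2$ terms and $|\mu_m|\le1$,
\begin{equation}\label{tailu}
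\int_{\mathcal E}|\varphi'|^2\,\dif u\,\dif u'\le\frac{8(N+1)^3}{L\,d^2}.
\end{equation}

If $(u,u')\notin\mathcal E$, then either the off-diagonal entries of both matrices, or the diagonal entries of both, have modulus at most $\sqrt{L/d}$. The off-diagonal entries of $uB(r)u'$ then have modulus at most $2e^{r/2}\sqrt{L/d}$. Hence $uB(r)u'\in\Omega_{R,\lambda}$ whenever $R\ge2e^{1/(2\delta)}\sqrt L$.

The set $r\in[\delta,1/\delta]$ has finite Haar measure. So we can choose first $\delta$, then $N$, then $L$, all independently of $\lambda$, such that \eqref{tailr} and the contributions of \eqref{tailm} and \eqref{tailu} are arbitrarily small multiples of $d^{-2}\le\lambda^{-2}$.
\end{proof}

\section{Estimates on the boost matrices}
\label{lorentz}

We prove lemma \ref{tracelemma}. By unitarity,
\[
\mu_m(r)=\langle D(B(-r/2))f_m,\ D(B(r/2))f_m\rangle .
\]
On $S^3$ the variable $t=|\zeta_0|^2$ is uniform on $[0,1]$. With $\sigma=\sinh^2(r/2)$ we have
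\[
|\zeta B(r/2)|^2\,|\zeta B(-r/2)|^2=1+4\sigma t(1-t).
\]
The two boosts multiply the monomial in \eqref{basis} by $e^{\pm mr/2}$, and these factors cancel. Taking moduli removes $p$, and with $b_m$ as in \eqref{beta} we get
\begin{equation}\label{symmetric}
|\mu_m(r)|\le\int_0^1\frac{b_m(t)\,\dif t}{(1+4\sigma t(1-t))^{j+1}} .
\end{equation}

Now $\sum_mb_m(t)=2j+1$, and $4t(1-t)\ge2t$ for $t\le1/2$. For $j>0$ this gives
\[
\sum_m|\mu_m(r)|\le2(2j+1)\int_0^{1/2}\frac{\dif t}{(1+2\sigma t)^{j+1}}
=\Big(2+\frac1j\Big)\frac{1-(1+\sigma)^{-j}}\sigma\le\frac{2+\log(1+\sigma)}\sigma .
\]
For $j=0$ the same integral gives $\log(1+\sigma)/\sigma$. Since $\log(1+\sigma)=2\log\cosh(r/2)\le r$, the first inequality in \eqref{tracebound} follows. The second follows from it, because $M(g)$ is the compression of a unitary operator.

For $|m|<j$, the denominator in \eqref{symmetric} is at least $4\sigma(j+1)t(1-t)$. Euler's beta integral then gives
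\[
|\mu_m(r)|\le\frac1{4\sigma(j+1)}\,\frac{(2j+1)\,2j}{j^2-m^2}\le\frac j{\sigma(j^2-m^2)}\le\frac1{\sigma(j-|m|)},
\]
which is \eqref{mbound}. \hfill$\square$

\section{General 3-edge-connected graphs}
\label{graphapp}

Let $\mathbb H=G/SU(2)$ be hyperbolic space, so that $r_\ell$ is the distance between the points $x_a=g_aSU(2)$ at the ends of $\ell$. We use theorem 2 of \cite{kam}: if $\Gamma$ is 3-edge-connected with $E$ links, then
\[
W(x)=\prod_\ell(\cosh r_\ell)^{-1+1/(2E)}
\]
is integrable over $x_2,\dots,x_n\in\mathbb H$, with $x_1$ fixed.

\begin{theorem}
For every 3-edge-connected graph there is a constant $C_\Gamma$ such that, for all labels $(j_\ell,p_\ell)$ and all normalized intertwiners,
\[
|A_\Gamma|\le C_\Gamma\prod_a\Big(\max_{\ell\ni a}d_\ell\Big)^{-1/2}.
\]
\end{theorem}

\begin{proof}
Order the links by $d_\ell$, breaking ties arbitrarily, and let $\ell(a)$ be the largest link at $a$. The links $\ell(a)$ contain no cycle, because the smallest link of a cycle is not the largest at either of its ends. Extend them to a spanning tree $T$, and put $h_+=h/h_-=\max\{1,h\}$. A link is chosen by at most two nodes, so lemma \ref{nodelemma}(i) and (ii) give
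\[
|F|\le\prod_ad_{\ell(a)}^{-1/2}\ \prod_\ell h_-(r_\ell)\ \prod_{\ell\in T}h_+(r_\ell).
\]
The middle product is at most a constant times $W$. It remains to show that $W\prod_{\ell\in T}h_+(r_\ell)$ is integrable.

Let $U(y)$ be the set of configurations $x$ with $x_1=y_1$ and with each other $x_a$ within unit distance of $y_a$. Its volume does not depend on $y$, and $W(x)\le e^{2E}W(y)$ for $x\in U(y)$. By Fubini's theorem,
\[
\int\dif x\,W(x)\prod_{\ell\in T}h_+(r_\ell)\le\mathrm{const}\int\dif y\,W(y)\int_{U(y)}\dif x\prod_{\ell\in T}h_+(r_\ell).
\]
Now $h_+\le\mathrm{const}\,(1+r^{-2})$, and the integral of this function over a unit ball in $\mathbb H$ is bounded independently of the centre of the ball. Integrating out the leaves of $T$ one at a time bounds the inner integral uniformly in $y$. There are finitely many spanning trees, so the constant depends only on $\Gamma$.
\end{proof}

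\end{document}
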